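\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,booktabs}
\usepackage[ruled,noend]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\algB}{\textnormal{\textsc{PacedSubGAP}}}
\newcommand{\algM}{\textnormal{\textsc{SubMatching}}}

\title{Improved Competitive Ratios for Submodular Generalized Assignment\\ in the Random-Order Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
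\maketitle

\begin{abstract}
We consider the submodular generalized assignment problem in the random-order model. There are $m$ agents with known budgets, and $n$ items with agent-dependent costs are presented in uniformly random order. Each item must be given to an agent or discarded on arrival, no budget may be exceeded, and the objective is a monotone submodular function of the chosen item--agent pairs.

Klimm and Knaack introduced this problem and obtained competitive ratios of $\frac{1}{14.85}$ in polynomial time and $\frac{1}{9.39}$ with unbounded running time. We improve them to $\frac{1}{11.70}$ and $\frac{1}{7.40}$. If the objective is a sum of one valuation per agent, as in budgeted welfare maximization and in the submodular knapsack secretary problem, we obtain $\frac{1}{8.49}$ and $\frac{1}{6.37}$. For linear objectives we obtain $\frac{1}{5.09}$ in polynomial time, where the best known ratios were $\frac{1}{6.52}$ in general and $\frac{1}{5.59}$ for a single knapsack. We also raise the polynomial-time ratio for submodular secretary matching from $\frac{1}{6.86}$ to $\frac{1}{5.94}$.

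Our main tool is a potential that is tracked backwards in time. It evaluates the Lov\'asz extension of the objective at the probabilities with which later assignments survive the budget constraints.
\end{abstract}

\section{Introduction}

A platform that distributes requests among clients with limited funds has to decide on each request before it sees the next one. Money spent on a mediocre request is missing when a better one appears, and money that is held back may never be used. The \emph{competitive ratio} measures the price of this uncertainty: it is the fraction of the best value in hindsight that an online algorithm secures in expectation on every instance.

The basic problem of this kind with random arrivals is the \emph{secretary problem}, in which one of $n$ items is to be chosen. Rejecting a $1/\eu$ fraction of the items and then taking the first one that beats all its predecessors is $1/\eu$-competitive \cite{Lindley61,Dynkin63}. Allocation problems add several recipients, items of different cost, and values with diminishing returns.

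The \emph{submodular generalized assignment problem} of Klimm and Knaack \cite{KK26} has all three features. Agent $j\in[m]$ has a budget $B_j$, and giving item $i\in[n]$ to this agent costs $c_{i,j}$. The items appear in uniformly random order, and each is assigned or rejected at once and for good. The value of the outcome is a monotone submodular function of the set of chosen pairs $(i,j)$, which can be evaluated only on items that have appeared. The main theorem of \cite{KK26} gives a competitive ratio of $\beta\bigl(\frac{1}{\sqrt{\eu}}-\frac12\bigr)\approx\frac{\beta}{9.39}$. Here $\beta$ is the guarantee of an offline subroutine, with $\beta=1-1/\eu$ in polynomial time and $\beta=1$ otherwise.

\subsection{Our results}

Our main result is a $\frac{\beta}{7.395}$-competitive algorithm for the same problem. Its two components also yield better ratios for the special cases in Table~\ref{tab:results}. For budgeted submodular welfare maximization, our polynomial-time ratio exceeds the best ratio previously known with unbounded running time. We do not claim that these constants are optimal. The best impossibility result we know is $0.36437$ \cite{GPP26}, so a considerable gap remains.

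\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
& \multicolumn{2}{c}{polynomial time} & \multicolumn{2}{c}{unbounded time}\\
problem & previous & new & previous & new\\
\midrule
submodular generalized assignment & $1/14.85$ \cite{KK26} & $\mathbf{1/11.70}$ & $1/9.39$ \cite{KK26} & $\mathbf{1/7.40}$\\
\quad in large markets & $1/7.42$ \cite{KK26} & $\mathbf{1/5.77}$ & $1/4.69$ \cite{KK26} & $\mathbf{1/3.65}$\\
budgeted welfare, submodular knapsack & $1/14.85$ \cite{KK26} & $\mathbf{1/8.49}$ & $1/9.39$ \cite{KK26} & $\mathbf{1/6.37}$\\
submodular secretary matching & $1/6.86$ \cite{KK26} & $\mathbf{1/5.94}$ & $1/4.34$ \cite{KK26} & $\mathbf{1/3.76}$\\
linear generalized assignment & $1/6.52$ \cite{KK25} & $\mathbf{1/5.09}$ & &\\
linear knapsack & $1/5.59$ \cite{BCFT26} & $\mathbf{1/5.09}$ & &\\
\bottomrule
\end{tabular}
\caption{Competitive ratios in the random-order model.}
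\label{tab:results}
\end{table}

We work in the framework of Kesselheim et al.\ \cite{KRTV13,KRTV18}. After a sampling phase, each round solves a fractional problem on the items seen so far and draws a tentative assignment of the current item from the solution. As in \cite{KRTV18}, an initial coin flip selects either a procedure that is good for cheap items or one that gives each agent at most one item. The improvement has three sources.

The first is the treatment of submodularity. Kesselheim and T\"onnis \cite{KT17}, and after them Klimm and Knaack \cite{KK26}, value a tentative assignment by its marginal contribution to \emph{all} later tentative assignments, including those that will be rejected. We discount each later assignment by its chance of being accepted. The acceptance events may be strongly correlated, so we evaluate the discounted vector with the Lov\'asz extension, which is a valid lower bound under any correlation. Convexity of this extension then lets us move backwards one round at a time. For matchings, the multilinear extension can be used instead and gives more. Ganz Rozenman et al.\ \cite{GKSS26} analyze an offline swap process with a multilinear potential of this kind.

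The second is the treatment of budgets. We accept a tentative assignment with a probability that grows with the agent's remaining budget, in the spirit of the controller mechanism of Adamczyk and W\l{}odarczyk \cite{AW18}. We also shrink the budgets in the fractional problem in early rounds, as \cite{KRTV18,KT17} do for packing programs. The two rules are tuned to each other so that the guarantee for an item falls off linearly in its cost.

The third is that this linear loss can be repaid by the matching procedure, using only the two most valuable items of each agent in an optimal solution. The idea of charging size-dependent deficits to the rank-dependent selection probabilities of a secretary rule is due to Balkanski et al.\ \cite{BCFT26}, who use it for one knapsack with a linear objective.

\subsection{Related work}

We know of no work on the general problem other than \cite{KK26}, and discuss its special cases in turn.

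For the \emph{generalized assignment problem} with a linear objective, Kesselheim et al.\ \cite{KRTV18} obtained a ratio of $\frac{1}{8.06}$. Naori and Raz \cite{NR19} and Albers et al.\ \cite{AKL21} improved it to $\frac{1}{6.99}$, and Klimm and Knaack \cite{KK25} to $\frac{1}{6.52}$. The case of one agent is the \emph{knapsack secretary problem} of Babaioff et al.\ \cite{BIKK07}, for which Balkanski et al.\ \cite{BCFT26} recently reached $\frac{1}{5.59}$. When the capacity is $B$ and all sizes are $1$ or $B$, Garbea et al.\ \cite{GPP26} obtain $\frac{1}{5.10}$. Both papers show that $1/\eu$ is unattainable.

For the \emph{submodular knapsack secretary problem}, Bateni et al.\ \cite{BHZ13} gave the first constant ratio, and the ratio $\frac{1}{20\eu}$ of Feldman et al.\ \cite{FNS11} was the best one before \cite{KK26}. Much more is known under a cardinality constraint $k$. There, Abdi et al.\ \cite{ABHM26} achieve $1/\eu$ for every $k$ and the optimal limit $1-1/\eu$ as $k\to\infty$, which our bounds do not match. Matroid constraints with linear and submodular objectives are treated in \cite{Singla26,Joyce26}.

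In \emph{submodular secretary matching}, all costs and budgets are $1$. The optimal ratio for linear objectives is $1/\eu$ \cite{KRTV13}. For submodular objectives, Kesselheim and T\"onnis \cite{KT17} proved $0.207\beta$, and Klimm and Knaack \cite{KK26} proved $0.23\beta$. Our ratio of $0.2665\beta$ also exceeds the value $\beta/4$ that, as reported in \cite{KK26}, was claimed in a preprint of \cite{KT17}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $(a)_+=\max\{a,0\}$. The indicator vector of a set $S$ is $\one_S$, and $\one_e=\one_{\{e\}}$. Euler's number is written $\eu$.

\subsection{Submodular Functions and Their Extensions}

All set functions $f\colon 2^E\to\R_{\ge0}$ in this paper are normalized ($f(\emptyset)=0$), monotone and submodular. Thus the marginal value $f(e\mid S)=f(S\cup\{e\})-f(S)$ is non-negative and non-increasing in $S$. We call $f$ \emph{linear} if $f(S)=\sum_{e\in S}f(e)$ for all $S$.

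The \emph{multilinear extension} is $F(\x)=\E[f(R)]$, where $R$ contains each $e$ independently with probability $x_e$. The \emph{Lov\'asz extension} is
\[
\hat f(\y)=\int_0^1 f\bigl(L_u(\y)\bigr)\dd u,\qquad\text{where } L_u(\y)=\{e\in E: y_e>u\}.
\]
Both are defined on $[0,1]^E$ and agree with $f$ on indicator vectors.

\begin{proposition}\label{prop:basic}
Let $S\subseteq E$ and $\x\in[0,1]^E$.
\begin{enumerate}
\item[(i)] We have $\sum_{e\in E}x_e\,f(e\mid S)\ge F(\x)-f(S)$.
\item[(ii)] The function $\theta\mapsto F(\theta\one_S)$ is non-decreasing and concave on $[0,1]$.
\item[(iii)] The function $\hat f$ is non-decreasing and convex. Hence $\E[f(X)]\ge\hat f(\E[\one_X])$ for every random set $X$.
\end{enumerate}
\end{proposition}

Part (i) is the expectation of the inequality $f(R)\le f(S)+\sum_{e\in R}f(e\mid S)$. Part (ii) is shown in \cite{CCPV11}. The convexity in (iii) is a theorem of Lov\'asz \cite{Lovasz83}, and the last claim is Jensen's inequality. We also use the continuous greedy algorithm.

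\begin{lemma}[Calinescu et al.\ \cite{CCPV11}]\label{lem:cg}
Let $P\subseteq[0,1]^E$ be a down-closed polytope, given by linear inequalities, that contains $\frac14\one_e$ for all $e\in E$. For $\varepsilon>0$, a point $\x\in P$ with $\E[F(\x)]\ge(1-1/\eu-\varepsilon)\max_{\y\in P}F(\y)$ can be computed in time polynomial in the input size and $1/\varepsilon$.
\end{lemma}

The assumption on $\frac14\one_e$ gives $\max_e f(e)\le4\max_P F$. It turns the usual additive errors of discretization and sampling into a relative error.

\subsection{Submodular Generalized Assignment Problem}\label{sec:model}

Let $E$ be the set of pairs $e=(i,j)$ with $c_{i,j}\le B_j$, and let $c_e=c_{i,j}/B_j\in[0,1]$ be the relative cost of $e$. We write $E_j$ for the pairs of agent $j$, and $E(Q)$ for the pairs whose item lies in $Q\subseteq[n]$. A set $X\subseteq E$ is \emph{feasible} if it contains at most one pair per item and $\sum_{e\in X\cap E_j}c_e\le1$ for all $j$. Let $O$ be a feasible set of maximum value $\OPT=f(O)$, and let $O_j=O\cap E_j$.

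The algorithm knows $n$ and the budgets. In round $\ell$ it receives item $\pi(\ell)$, where $\pi$ is a uniformly random permutation. It then knows the costs on $E(Q_\ell)$ and may evaluate $f$ on subsets of $E(Q_\ell)$, where $Q_\ell=\{\pi(1),\dots,\pi(\ell)\}$. As in \cite{KK26}, it is \emph{$\alpha$-competitive} if its output $X$ is always feasible and $\E[f(X)]\ge(\alpha-o(1))\OPT$. All our $o(1)$ terms vanish as $n\to\infty$, uniformly over all instances.

Fix an order on $O$, and let $w_e\ge0$ be the marginal value of $e\in O$ with respect to its predecessors. By submodularity,
\begin{equation}\label{eq:weights}
\sum_{e\in O}w_e=\OPT\qquad\text{and}\qquad f(S)\ge\sum_{e\in S}w_e\quad\text{for all }S\subseteq O.
\end{equation}
Let $w_{j,1}\ge w_{j,2}$ be the two largest weights in $O_j$, where a missing weight is $0$.

We optimize over the following polytopes, with $b\in[\frac14,1]$:
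\begin{align*}
P(Q,b)&=\Bigl\{\x\in\R_{\ge0}^{E(Q)}:\ \textstyle\sum_j x_{i,j}\le1\text{ for all }i,\ \ \sum_{e\in E_j}c_ex_e\le b\text{ for all }j\Bigr\},\\
P_{\mathrm M}(Q)&=\Bigl\{\x\in\R_{\ge0}^{E(Q)}:\ \textstyle\sum_j x_{i,j}\le1\text{ for all }i,\ \ \sum_{e\in E_j}x_e\le 1\text{ for all }j\Bigr\}.
\end{align*}
Coordinates outside $E(Q)$ are taken to be zero. A \emph{$\beta$-subroutine} receives such a polytope $P$ and a set function $g$ with multilinear extension $G$. It returns $\x\in P$ with $\E[G(\x)]\ge(\beta-o(1))\max_P G$. Lemma~\ref{lem:cg} gives $\beta=1-1/\eu$ in polynomial time, and a search over a fine grid gives $\beta=1$. These are the two values used in \cite{KK26}, although there it suffices to approximate the best integral point. For linear $g$, linear programming gives $\beta=1$ in polynomial time.

Both of our procedures reject the first $t=\lfloor\tau n\rfloor$ items, for a constant $\tau\in(0,1)$, and we assume $t\ge2$. In round $\ell>t$, they compute a vector $\x^{(\ell)}$ from the \emph{set} $Q_\ell$ and fresh random bits. (The subroutine receives the items freshly shuffled, so the arrival order has no influence.) From $\x^{(\ell)}$ they draw a \emph{tentative pair} $e_\ell$ for item $\pi(\ell)$, or $e_\ell=\bot$. Neither step depends on earlier acceptances. Let $\calH_\ell$ consist of the items $\pi(\ell+1),\dots,\pi(n)$, the pairs $e_{\ell+1},\dots,e_n$, and the vector $\x^{(\ell)}$. These are functions of the last $n-\ell$ items and of independent random bits. Therefore,
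\begin{equation}\label{eq:uniform}
\text{conditional on $\calH_\ell$, the set $Q_\ell$ is fixed and $\pi(\ell)$ is uniform on $Q_\ell$.}
\end{equation}

\section{Submodular Generalized Assignment}\label{sec:gap}

This section proves our main theorem.

\begin{theorem}\label{thm:main}
Given a $\beta$-subroutine, there is a randomized $\frac{\beta}{7.395}$-competitive algorithm for the submodular generalized assignment problem in the random-order model. It runs in polynomial time apart from at most one call to the subroutine per round.
\end{theorem}

\begin{corollary}\label{cor:main}
The problem has a polynomial-time $\frac{1}{11.70}$-competitive algorithm, and a $\frac{1}{7.40}$-competitive algorithm if the running time is unrestricted.
\end{corollary}

The algorithm randomizes between \algB\ (Algorithm~\ref{alg:paced}), which we analyze now, and the matching procedure of Section~\ref{sec:matching}. \algB\ accepts a tentative pair of cost $c$ for an agent with remaining budget $r\in[0,1]$ with probability
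\[
\varphi(r,c)=\frac{(r-c)_+}{1-c}\quad\text{for }c<1,\qquad\varphi(r,1)=0.
\]
This probability is zero when the pair does not fit, so the output is feasible. For fixed $c$, the function $\varphi(\cdot,c)$ is non-decreasing and convex, and
\begin{equation}\label{eq:phi}
\varphi(r,c)\le r,\qquad(1-c)\,\varphi(r,c)=(r-c)_+.
\end{equation}
The fractional budget $b_\ell$ of round $\ell$, and an estimate $\rho_\ell$ of the budget left after that round, are
\[
b_\ell=\frac14+\frac{3\ell}{4n},\qquad\rho_\ell=\prod_{k=t+1}^{\ell}\Bigl(1-\frac{b_k}{k}\Bigr).
\]
In round $\ell$, we let $p^{(\ell)}_e=\varphi(\rho_{\ell-1},c_e)$ and optimize the discounted objective
\[
g_\ell(S)=\int_0^1f\bigl(\{e\in S:p^{(\ell)}_e>u\}\bigr)\dd u .
\]
As an average of restrictions of $f$, it is normalized, monotone and submodular, and it is linear if $f$ is. It can be evaluated with $|S|$ queries to $f$. We denote its multilinear extension by $G_\ell$.

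\begin{algorithm}[t]
\SetArgSty{textnormal}
\KwIn{instance, random permutation $\pi$, parameter $\tau$}
\KwOut{feasible set $X\subseteq E$}
$X\gets\emptyset$; $r_j\gets1$ for all $j\in[m]$; reject the first $t=\lfloor\tau n\rfloor$ items\;
\For{rounds $\ell=t+1,\dots,n$}{
 $\x^{(\ell)}\gets$ output of the subroutine for $g_\ell$ and $P(Q_\ell,b_\ell)$\;
 $e_\ell\gets(\pi(\ell),j)$ with probability $\frac{\ell}{\ell+1}x^{(\ell)}_{\pi(\ell),j}$ for each $j$, and $e_\ell\gets\bot$ otherwise\;
 \If{$e_\ell=(\pi(\ell),j)$ for some $j$}{
  with probability $\varphi(r_j,c_{e_\ell})$, set $X\gets X\cup\{e_\ell\}$ and $r_j\gets r_j-c_{e_\ell}$\;
 }
}
\Return $X$\;
\caption{\algB}\label{alg:paced}
\end{algorithm}

For the analysis, let $t\le\ell<k\le n$ with $e_k\ne\bot$. Let $\Pi_{\ell,k}$ be the product of the factors $1-c_{e_h}$ over all rounds $h$ with $\ell<h<k$ whose tentative pair has the same agent as $e_k$. For $t\le\ell\le n$, define $\y^{(\ell)}\in[0,1]^E$ by
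\[
y^{(\ell)}_{e_k}=\varphi\bigl(\rho_\ell\,\Pi_{\ell,k},\,c_{e_k}\bigr)\qquad\text{for all $k>\ell$ with $e_k\ne\bot$},
\]
with all other coordinates equal to zero. This vector accounts for the rounds after $\ell$ exactly and summarizes the earlier ones by the number $\rho_\ell$. Our potential is
\[
\Phi_\ell=\E\bigl[\hat f(\y^{(\ell)})\bigr].
\]
Clearly $\Phi_n=0$. At the other end, the potential bounds the value of the algorithm.

\begin{lemma}\label{lem:accept}
The output of \algB\ satisfies $\E[f(X)]\ge\Phi_t$.
\end{lemma}

\begin{proof}
Condition on all tentative pairs, so that only the acceptance decisions are random. Suppose an agent with random remaining budget $r$ is offered a pair of cost $c$. By \eqref{eq:phi}, the expected remaining budget afterwards is
\[
\E[r]-c\,\E[\varphi(r,c)]\ge(1-c)\,\E[r].
\]
By induction, the remaining budget $r$ of the agent of $e_k$ just before round $k$ satisfies $\E[r]\ge\Pi_{t,k}$. Since $\varphi(\cdot,c_{e_k})$ is convex and non-decreasing and $\rho_t=1$, the pair $e_k$ is accepted with probability
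\[
\E[\varphi(r,c_{e_k})]\ge\varphi(\Pi_{t,k},c_{e_k})=y^{(t)}_{e_k}.
\]
By Proposition~\ref{prop:basic}(iii), the conditional expectation of $f(X)$ is at least $\hat f(\y^{(t)})$. Averaging over the tentative pairs gives the claim.
\end{proof}

Next we bound the fractional solutions. The choice of $b_\ell$ makes the loss from the reduced budget a factor of $1-c_e$, which cancels the denominator of $\varphi$.

\begin{lemma}\label{lem:sample}
For $t<\ell\le n$, we have
\[
\E\bigl[G_\ell(\x^{(\ell)})\bigr]\ge(\beta-o(1))\,\frac{\ell}{n}\sum_{e\in O}w_e\,(\rho_{\ell-1}-c_e)_+ .
\]
\end{lemma}

\begin{proof}
Let $s=\ell/n$, so that $b_\ell=s+(1-s)/4$. Call $e\in O$ \emph{present} if its item lies in $Q_\ell$. For $T\subseteq O_j$, let $D_T$ be the total cost of the present pairs in $T$. We first show that
\begin{equation}\label{eq:overflow}
\E\bigl[\min\{D_T,b_\ell\}\bigr]\ge s\sum_{e\in T}c_e(1-c_e).
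\end{equation}
For $s=1$ this holds because $D_T\le1=b_\ell$, so let $s<1$. The pairs in $T$ have distinct items. Each is present with probability $s$, and these events are pairwise negatively correlated. Thus
\[
\E[D_T]=s\sum_{e\in T}c_e\le s\qquad\text{and}\qquad\operatorname{Var}[D_T]\le s(1-s)\sum_{e\in T}c_e^2 .
\]
The inequality $(a-\eta)_+\le a^2/(4\eta)$ holds for all real $a$ and all $\eta>0$. With $a=D_T-\E[D_T]$ and $\eta=(1-s)/4$, it yields
\[
\E\bigl[(D_T-b_\ell)_+\bigr]\le\E\bigl[(a-\eta)_+\bigr]\le\frac{\operatorname{Var}[D_T]}{1-s}\le s\sum_{e\in T}c_e^2 .
\]
Subtracting this from $\E[D_T]$ proves \eqref{eq:overflow}.

Let $v_e=w_e\,p^{(\ell)}_e$ for $e\in O$. We construct a point $\z\in P(Q_\ell,b_\ell)$ that is supported on the present pairs of $O$. Present pairs of cost zero get $z_e=1$. For each agent $j$, sort the pairs of positive cost in $O_j$ as $o_1,\dots,o_q$ by non-increasing density $\delta_h=v_{o_h}/c_{o_h}$. Put $\delta_{q+1}=0$ and $T_h=\{o_1,\dots,o_h\}$. We pack the present pairs in this order, the last one fractionally, until they are used up or their cost reaches $b_\ell$. Then $\sum_{e\in T_h}c_ez_e=\min\{D_{T_h},b_\ell\}$ for all $h$. Summation by parts and \eqref{eq:overflow} give
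\[
\E\Bigl[\sum_{e\in T_q}v_ez_e\Bigr]=\sum_{h=1}^q(\delta_h-\delta_{h+1})\,\E\bigl[\min\{D_{T_h},b_\ell\}\bigr]\ge s\sum_{e\in T_q}v_e(1-c_e).
\]
A pair of cost zero contributes $s\,v_e$ in expectation. Hence $\E[\sum_{e\in O}v_ez_e]\ge s\sum_{e\in O}v_e(1-c_e)$.

By \eqref{eq:weights}, we have $g_\ell(S)\ge\sum_{e\in S}v_e$ for all $S\subseteq O$, and therefore $G_\ell(\z)\ge\sum_{e\in O}v_ez_e$. By \eqref{eq:phi}, we have $v_e(1-c_e)=w_e(\rho_{\ell-1}-c_e)_+$. The guarantee of the subroutine completes the proof.
\end{proof}

The following recursion is the central step of the analysis.

\begin{lemma}\label{lem:step}
For $t<\ell\le n$, we have
\[
\Phi_{\ell-1}\ge\frac{\ell}{\ell+1}\,\Phi_\ell+\frac{1}{\ell+1}\,\E\bigl[G_\ell(\x^{(\ell)})\bigr].
\]
If $f$ is linear, the factor $\frac{\ell}{\ell+1}$ can be replaced by $1$.
\end{lemma}

\begin{proof}
Condition on $\calH_\ell$, which fixes $\y^{(\ell)}$. Write $\x=\x^{(\ell)}$, $p_e=p^{(\ell)}_e$ and $|\x|=\sum_ex_e$, and note that $|\x|\le\ell$. Sums over $e$ range over $E(Q_\ell)$. By \eqref{eq:uniform}, we have $e_\ell=e$ with probability $x_e/(\ell+1)$.

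We define vectors $\z^\bot$ and $\z^e$ that are supported on the tentative pairs $e_k$ with $k>\ell$. Let
\[
z^\bot_{e_k}=\varphi(\rho_{\ell-1}\Pi_{\ell,k},\,c_{e_k}),\qquad
z^e_{e_k}=\begin{cases}\varphi\bigl(\rho_{\ell-1}(1-c_e)\Pi_{\ell,k},\,c_{e_k}\bigr)&\text{if $e$ and $e_k$ have the same agent,}\\ z^\bot_{e_k}&\text{otherwise.}\end{cases}
\]
Then $\y^{(\ell-1)}=\z^\bot$ if $e_\ell=\bot$, and $\y^{(\ell-1)}=\z^e+p_e\one_e$ if $e_\ell=e$. We have $z^e_e=0$ and $\z^e\le\z^\bot$, so submodularity gives
\[
\hat f(\z^e+p_e\one_e)=\hat f(\z^e)+\int_0^{p_e}f\bigl(e\mid L_u(\z^e)\bigr)\dd u\ge\hat f(\z^e)+\int_0^{p_e}f\bigl(e\mid L_u(\z^\bot)\bigr)\dd u .
\]
Let $\x^{u}$ be obtained from $\x$ by setting all coordinates with $p_e\le u$ to zero. Then $G_\ell(\x)=\int_0^1F(\x^u)\dd u$. Applying Proposition~\ref{prop:basic}(i) for each $u$, we obtain
\begin{equation}\label{eq:gain}
\sum_ex_e\int_0^{p_e}f\bigl(e\mid L_u(\z^\bot)\bigr)\dd u=\int_0^1\sum_ex^u_e\,f\bigl(e\mid L_u(\z^\bot)\bigr)\dd u\ge G_\ell(\x)-\hat f(\z^\bot).
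\end{equation}
Averaging over $e_\ell$ therefore yields
\begin{align}
\E\bigl[\hat f(\y^{(\ell-1)})\mid\calH_\ell\bigr]
&\ge\frac{1}{\ell+1}\Bigl(\sum_ex_e\hat f(\z^e)+(\ell+1-|\x|)\hat f(\z^\bot)+G_\ell(\x)-\hat f(\z^\bot)\Bigr)\notag\\
&=\frac{\ell}{\ell+1}\Bigl(\sum_e\frac{x_e}{\ell}\,\hat f(\z^e)+\Bigl(1-\frac{|\x|}{\ell}\Bigr)\hat f(\z^\bot)\Bigr)+\frac{G_\ell(\x)}{\ell+1}.\label{eq:mix}
\end{align}
The large bracket in \eqref{eq:mix} is a convex combination. By convexity of $\hat f$, it is at least $\hat f(\bar\z)$, where $\bar\z=\sum_e\frac{x_e}{\ell}\z^e+\bigl(1-\frac{|\x|}{\ell}\bigr)\z^\bot$. Consider a pair $e_k\in E_j$ with $k>\ell$. Since $\varphi(\cdot,c_{e_k})$ is convex and non-decreasing and $\x\in P(Q_\ell,b_\ell)$, we have
\[
\bar z_{e_k}\ge\varphi\Bigl(\rho_{\ell-1}\Bigl(1-\frac1\ell\sum_{e\in E_j}c_ex_e\Bigr)\Pi_{\ell,k},\,c_{e_k}\Bigr)\ge\varphi(\rho_\ell\Pi_{\ell,k},\,c_{e_k})=y^{(\ell)}_{e_k}.
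\]
Thus the bracket is at least $\hat f(\y^{(\ell)})$, and taking expectations proves the first claim.

If $f$ is linear, the left-hand side of \eqref{eq:gain} equals $G_\ell(\x)$, because no pair in $E(Q_\ell)$ lies in the support of $\z^\bot$. We may then add $\hat f(\z^\bot)/(\ell+1)$ to \eqref{eq:mix}. Since $\z^\bot\ge\y^{(\ell)}$, the second claim follows.
\end{proof}

To state the resulting guarantee, let $\rho(s)=(\tau/s)^{1/4}\eu^{-3(s-\tau)/4}$ and
\[
d_0=\int_\tau^1\frac{\tau}{s}\,\rho(s)\dd s,\qquad d_1=\tau\ln\frac1\tau,\qquad\bar d_0=\int_\tau^1\rho(s)\dd s,\qquad\bar d_1=1-\tau .
\]

\begin{lemma}\label{lem:paced}
The output of \algB\ satisfies
\[
\E[f(X)]\ge\beta\sum_{e\in O}w_e\,(d_0-d_1c_e)_+-o(1)\,\OPT .
\]
If $f$ is linear, the same holds with $\bar d_0,\bar d_1$ in place of $d_0,d_1$.
\end{lemma}

\begin{proof}
We divide the inequality of Lemma~\ref{lem:step} by $\ell$ and sum over $\ell$. Since $\Phi_n=0$, this gives
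\[
\frac{\Phi_t}{t+1}\ge\sum_{\ell=t+1}^n\frac{\E[G_\ell(\x^{(\ell)})]}{\ell(\ell+1)} .
\]
By Lemmas~\ref{lem:accept} and~\ref{lem:sample},
\[
\E[f(X)]\ge(\beta-o(1))\sum_{e\in O}w_e\cdot\frac1n\sum_{\ell=t+1}^n\frac{t+1}{\ell+1}\,(\rho_{\ell-1}-c_e)_+ .
\]
By Lemma~\ref{lem:limits}, the factor multiplying $w_e$ equals $\int_\tau^1\frac\tau s(\rho(s)-c_e)_+\dd s$ up to an error of $O(1/n)$, uniformly in $c_e$. This integral is at least $(d_0-d_1c_e)_+$.

For linear $f$, we sum the stronger recursion without dividing by $\ell$. The weight $\frac{t+1}{\ell+1}$ becomes $\frac{\ell}{\ell+1}$, so the factor $\tau/s$ disappears from the integral.
\end{proof}

Lemma~\ref{lem:paced} is weak for expensive pairs. The next lemma shows that an algorithm which collects only the two heaviest pairs of each agent can make up for this.

\begin{lemma}\label{lem:combine}
Let $A_1>0$, $A_2\ge0$ and $0<D_0\le D_1$ be constants with $D_1/D_0\le1+A_2/A_1$. Suppose that two algorithms have expected values of at least
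\[
\sum_{j\in[m]}(A_1w_{j,1}+A_2w_{j,2})-o(1)\,\OPT\qquad\text{and}\qquad\sum_{e\in O}w_e(D_0-D_1c_e)_+-o(1)\,\OPT,
\]
respectively, and let $\alpha=(1/A_1+1/D_0)^{-1}$. Running the first with probability $\alpha/A_1$ and the second with probability $\alpha/D_0$ is $\alpha$-competitive.
\end{lemma}

\begin{proof}
Let $\gamma=D_1/D_0$ and $\sigma_e=\min\{1,\gamma c_e\}$, so that $(D_0-D_1c_e)_+=D_0(1-\sigma_e)$. Feasibility of $O$ gives $\sum_{e\in O_j}\sigma_e\le\gamma$. At most one pair in $O_j$ has a weight above $w_{j,2}$, and $\sigma_e\le1$ for this pair. Hence
\[
\sum_{e\in O_j}w_e\sigma_e\le\gamma\,w_{j,2}+(w_{j,1}-w_{j,2})\le w_{j,1}+\frac{A_2}{A_1}\,w_{j,2}.
\]
Up to $o(1)\,\OPT$, the expected value of the mixture is therefore at least
\[
\alpha\sum_{j\in[m]}\Bigl(w_{j,1}+\frac{A_2}{A_1}\,w_{j,2}+\sum_{e\in O_j}w_e(1-\sigma_e)\Bigr)\ge\alpha\sum_{e\in O}w_e=\alpha\,\OPT .\qedhere
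\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run both procedures with $\tau=0.45$. By Lemma~\ref{lem:matching} below, \algM\ has the first guarantee of Lemma~\ref{lem:combine} with $A_1=\beta a_1$ and $A_2=\beta a_2$. By Lemma~\ref{lem:paced}, \algB\ has the second with $D_0=\beta d_0$ and $D_1=\beta d_1$. We have $d_0\le d_1$ because $\rho\le1$, and Lemma~\ref{lem:numbers}(i) and (ii) give
\[
\frac{d_1}{d_0}<1.31<1+\frac{a_2}{a_1}\qquad\text{and}\qquad\frac{1}{a_1}+\frac{1}{d_0}<3.752+3.643=7.395 .
\]
The theorem now follows from Lemma~\ref{lem:combine}.
\end{proof}

Klimm and Knaack \cite{KK26} call a market \emph{large} if $m\max_ef(e)=o(1)\,\OPT$. In this case $\sum_{e\in O}w_ec_e\le\sum_jw_{j,1}=o(1)\,\OPT$. By Lemma~\ref{lem:paced}, \algB\ with $\tau=0.45$ then achieves $\beta d_0>\beta/3.643$ on its own.

\begin{corollary}\label{cor:large}
In large markets, the problem has a polynomial-time $\frac{1}{5.77}$-competitive algorithm, and a $\frac{1}{3.65}$-competitive algorithm if the running time is unrestricted.
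\end{corollary}

\section{Submodular Secretary Matching}\label{sec:matching}

We now analyze the procedure that gives at most one item to each agent. Apart from completing the proof of Theorem~\ref{thm:main}, this yields a better ratio for instances in which all pairs have cost $1$, where the feasible sets are the matchings in $E$.

\begin{theorem}\label{thm:matching}
Given a $\beta$-subroutine, there is a randomized $\frac{\beta}{3.752}$-competitive algorithm for submodular secretary matching.
\end{theorem}

\begin{corollary}
Submodular secretary matching has a polynomial-time $\frac{1}{5.94}$-competitive algorithm, and a $\frac{1}{3.76}$-competitive algorithm if the running time is unrestricted.
\end{corollary}

Algorithm~\ref{alg:matching} is the algorithm of Klimm and Knaack \cite{KK26}, a fractional version of those in \cite{KRTV13,KT17}. Only the length of the sampling phase and the analysis are new. We run it on arbitrary instances of the submodular generalized assignment problem. Its output is feasible because $c_e\le1$ for all $e\in E$.

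\begin{algorithm}[t]
\SetArgSty{textnormal}
\KwIn{instance, random permutation $\pi$, parameter $\tau$}
\KwOut{matching $M\subseteq E$}
$M\gets\emptyset$; reject the first $t=\lfloor\tau n\rfloor$ items\;
\For{rounds $\ell=t+1,\dots,n$}{
 $\x^{(\ell)}\gets$ output of the subroutine for $f$ and $P_{\mathrm M}(Q_\ell)$\;
 $e_\ell\gets(\pi(\ell),j)$ with probability $x^{(\ell)}_{\pi(\ell),j}$ for each $j$, and $e_\ell\gets\bot$ otherwise\;
 \If{$e_\ell\ne\bot$ and the agent of $e_\ell$ has no item yet}{$M\gets M\cup\{e_\ell\}$\;}
}
\Return $M$\;
\caption{\algM}\label{alg:matching}
\end{algorithm}

For $t\le\ell\le n$, let $M_\ell$ contain the first tentative pair of each agent after round $\ell$, if there is one. Thus $M_n=\emptyset$ and $M_t=M$. In passing from $M_\ell$ to $M_{\ell-1}$, at most one pair is displaced. This is why we can use the multilinear extension here. Define
\[
\theta_\ell=\frac{t-1}{\ell-1}\qquad\text{and}\qquad\Psi_\ell=\E\bigl[F(\theta_\ell\one_{M_\ell})\bigr],
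\]
so that $\Psi_n=0$ and $\Psi_t=\E[f(M)]$.

\begin{lemma}\label{lem:mstep}
For $t<\ell\le n$, we have
\[
\Psi_{\ell-1}\ge\Bigl(1-\frac{\theta_{\ell-1}}{\ell}\Bigr)\Psi_\ell+\frac{\theta_{\ell-1}}{\ell}\,\E\bigl[F(\x^{(\ell)})\bigr].
\]
If $f$ is linear, the factor in front of $\Psi_\ell$ can be replaced by $1$.
\end{lemma}

\begin{proof}
Condition on $\calH_\ell$, which fixes $M_\ell$. Write $\x=\x^{(\ell)}$, $\theta=\theta_{\ell-1}$ and $h(u)=F(u\one_{M_\ell})$. Let $R$ contain each pair of $M_\ell$ independently with probability $\theta$, and let
\[
\Delta_j=\E[f(R)-f(R\setminus E_j)]\ge0 .
\]
If $M_\ell$ has a pair $e'\in E_j$, then $\Delta_j=\theta\,\frac{\partial F}{\partial x_{e'}}(\theta\one_{M_\ell})$ by multilinearity. Otherwise $\Delta_j=0$. Hence $\sum_j\Delta_j=\theta h'(\theta)$.

If $e_\ell=\bot$, then $M_{\ell-1}=M_\ell$. If $e_\ell=e\in E_j$, then $M_{\ell-1}=(M_\ell\setminus E_j)\cup\{e\}$, and submodularity gives
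\[
F(\theta\one_{M_{\ell-1}})=\E[f(R\setminus E_j)]+\theta\,\E[f(e\mid R\setminus E_j)]\ge h(\theta)-\Delta_j+\theta\,\E[f(e\mid R)].
\]
By \eqref{eq:uniform}, we have $e_\ell=e$ with probability $x_e/\ell$. Using $\sum_{e\in E_j}x_e\le1$ and then Proposition~\ref{prop:basic}(i), we obtain
\begin{align}
\E\bigl[F(\theta\one_{M_{\ell-1}})\mid\calH_\ell\bigr]&\ge h(\theta)-\frac\theta\ell\,h'(\theta)+\frac\theta\ell\sum_ex_e\,\E[f(e\mid R)]\label{eq:mgain}\\
&\ge\Bigl(1-\frac\theta\ell\Bigr)\Bigl(h(\theta)-\frac{\theta}{\ell-\theta}\,h'(\theta)\Bigr)+\frac\theta\ell\,F(\x).\notag
\end{align}
We have $\theta-\theta_\ell=\frac{\theta}{\ell-1}\ge\frac{\theta}{\ell-\theta}$, and $h$ is concave and non-decreasing by Proposition~\ref{prop:basic}(ii). Therefore
\[
h(\theta_\ell)\le h(\theta)-(\theta-\theta_\ell)\,h'(\theta)\le h(\theta)-\frac{\theta}{\ell-\theta}\,h'(\theta),
\]
which proves the first claim. For linear $f$, the sum in \eqref{eq:mgain} equals $F(\x)$, and $h(\theta)-\frac\theta\ell h'(\theta)\ge h(\theta_\ell)$. This proves the second claim.
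\end{proof}

We call $f$ \emph{separable} if $f(S)=\sum_jf(S\cap E_j)$ for all $S$. This is the welfare objective with one valuation per agent. Let
\[
a_1=\int_\tau^1\frac\tau s\,\eu^{\tau/s-1}\dd s,\qquad a_2=\int_\tau^1(1-s)\frac\tau s\,\eu^{\tau/s-1}\dd s,\qquad\bar a_1=\tau\ln\frac1\tau,\qquad\bar a_2=\bar a_1-\tau(1-\tau).
\]

\begin{lemma}\label{lem:matching}
On every instance, the output of \algM\ satisfies
\[
\E[f(M)]\ge\beta\sum_{j\in[m]}(a_1w_{j,1}+a_2w_{j,2})-o(1)\,\OPT .
\]
If $f$ is separable and the algorithm is run on the linear function $\bar f(S)=\sum_{e\in S}f(e)$, then the same holds in polynomial time with $\beta=1$ and with $\bar a_1,\bar a_2$ in place of $a_1,a_2$.
\end{lemma}

\begin{proof}
Let $s=\ell/n$. For each agent $j$, pick the heaviest pair of $O_j\cap E(Q_\ell)$, if there is one, with ties broken in a fixed order. These pairs form a matching. The heaviest pair of $O_j$ is picked with probability $s$, and the second heaviest with probability $\frac\ell n\cdot\frac{n-\ell}{n-1}\ge s(1-s)$. By \eqref{eq:weights},
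\begin{equation}\label{eq:msample}
\E\bigl[F(\x^{(\ell)})\bigr]\ge(\beta-o(1))\,s\sum_{j\in[m]}\bigl(w_{j,1}+(1-s)w_{j,2}\bigr).
\end{equation}
Let $\Theta_\ell=\prod_{k=t+1}^{\ell-1}(1-\theta_{k-1}/k)$. Unrolling Lemma~\ref{lem:mstep} and inserting \eqref{eq:msample} gives
\[
\E[f(M)]=\Psi_t\ge(\beta-o(1))\,\frac1n\sum_{\ell=t+1}^n\theta_{\ell-1}\Theta_\ell\sum_{j\in[m]}\Bigl(w_{j,1}+\Bigl(1-\frac\ell n\Bigr)w_{j,2}\Bigr).
\]
The first claim follows from Lemma~\ref{lem:limits}.

If $f$ is separable, then $f(M)=\bar f(M)$ for every matching $M$. Since $\bar f\ge f$, inequality \eqref{eq:msample} holds for $\bar f$ with the same weights, and with $\beta=1$. The linear case of Lemma~\ref{lem:mstep} replaces $\Theta_\ell$ by $1$, which removes the factor $\eu^{\tau/s-1}$ from the integrals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Here $|O_j|\le1$ for all $j$, so $\sum_jw_{j,1}=\OPT$. By Lemmas~\ref{lem:matching} and~\ref{lem:numbers}(i), \algM\ with $\tau=0.45$ achieves the ratio $\beta a_1>\beta/3.752$.
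\end{proof}

\section{Separable and Linear Objectives}

For separable objectives, the matching procedure loses nothing to submodularity. For linear objectives, neither procedure does. Every objective with a single agent is separable, so the first part of the next theorem covers the submodular knapsack secretary problem.

\begin{theorem}\label{thm:special}
The following holds in the random-order model.
\begin{enumerate}
\item[(i)] For separable objectives and a $\beta$-subroutine, there is a randomized algorithm with competitive ratio $(\eu+3.643/\beta)^{-1}$. This is at least $\frac{1}{8.49}$ for $\beta=1-1/\eu$ and at least $\frac{1}{6.37}$ for $\beta=1$.
\item[(ii)] For linear objectives, there is a randomized polynomial-time $\frac{1}{5.09}$-competitive algorithm.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), we run \algM\ on $\bar f$ with $\tau=1/\eu$, which gives $\bar a_1=1/\eu$ and $\bar a_2/\bar a_1=1/\eu$. We run \algB\ with $\tau=0.45$. By Lemma~\ref{lem:numbers}(ii), we have $d_1/d_0<1.31<1+1/\eu$ and $1/d_0<3.643$. Lemma~\ref{lem:combine} gives the ratio $(\eu+1/(\beta d_0))^{-1}$.

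For (ii), we have $\beta=1$ in both procedures. We run \algM\ with $\tau=0.3$ and \algB\ with $\tau=0.39$. By Lemma~\ref{lem:numbers}(iii) and (iv),
\[
\frac{\bar d_1}{\bar d_0}<1.415<1+\frac{\bar a_2}{\bar a_1}\qquad\text{and}\qquad\frac{1}{\bar a_1}+\frac{1}{\bar d_0}<\frac{1}{0.3611}+\frac{1}{0.4314}<5.09 .
\]
Lemma~\ref{lem:combine} completes the proof.
\end{proof}

\appendix
\section{Deferred Computations}

\begin{lemma}\label{lem:limits}
Fix $\tau\in(0,1)$. Uniformly in $t<\ell\le n$, and with $s=\ell/n$, we have
\[
\rho_{\ell-1}=\rho(s)+O(1/n),\qquad\theta_{\ell-1}=\frac\tau s+O(1/n),\qquad\Theta_\ell=\eu^{\tau/s-1}+O(1/n).
\]
\end{lemma}

\begin{proof}
The claim on $\theta_{\ell-1}$ follows from $t=\tau n+O(1)$. Each of the two products has at most $n$ factors of the form $1-u$ with $u=O(1/n)$. Using $\ln(1-u)=-u+O(u^2)$, we obtain
\begin{align*}
\ln\rho_{\ell-1}&=-\sum_{k=t+1}^{\ell-1}\Bigl(\frac{1}{4k}+\frac{3}{4n}\Bigr)+O(1/n)=-\frac14\ln\frac s\tau-\frac34(s-\tau)+O(1/n),\\
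\ln\Theta_\ell&=-\sum_{k=t+1}^{\ell-1}\frac{t-1}{k(k-2)}+O(1/n)=\frac\tau s-1+O(1/n).\qedhere
\end{align*}
\end{proof}

All integrands in Lemmas~\ref{lem:paced} and~\ref{lem:matching} are Lipschitz on $[\tau,1]$, uniformly in $c_e$. The Riemann sums there thus differ from the integrals by $O(1/n)$.

\begin{lemma}\label{lem:numbers}
The following bounds hold.
\begin{enumerate}
\item[(i)] For $\tau=0.45$, we have $1/a_1<3.752$ and $a_2/a_1>0.335$.
\item[(ii)] For $\tau=0.45$, we have $1/d_0<3.643$ and $d_1/d_0<1.31$.
\item[(iii)] For $\tau=0.3$, we have $\bar a_1>0.3611$ and $\bar a_2/\bar a_1>0.418$.
\item[(iv)] For $\tau=0.39$, we have $\bar d_0>0.4314$ and $\bar d_1/\bar d_0<1.415$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let
\[
I=\int_\tau^1\frac{\eu^u}{u}\dd u=\ln\frac1\tau+\sum_{k\ge1}\frac{1-\tau^k}{k\cdot k!}.
\]
The logarithm and the first six terms of the series give
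\[
I>0.79850+0.55+0.19937+0.05049+0.00998+0.00163+0.00022>1.6101 .
\]
Substituting $u=\tau/s$ and integrating by parts, we find
\[
a_1=\frac{\tau}{\eu}\,I\qquad\text{and}\qquad a_1-a_2=\frac{\tau^2}{\eu}\int_\tau^1\frac{\eu^u}{u^2}\dd u=\frac{\tau^2}{\eu}\Bigl(\frac{\eu^\tau}{\tau}-\eu+I\Bigr).
\]
Hence $a_1>0.26654>1/3.752$, and
\[
\frac{a_2}{a_1}=1-\tau-\frac{\eu^\tau-\eu\tau}{I}>0.55-\frac{0.3451}{1.6101}>0.335 .
\]

Part (iii) follows from $\ln(10/3)>1.2039$, since $\bar a_1=0.3\ln(10/3)$ and $\bar a_2/\bar a_1=1-0.7/\ln(10/3)$.

For (ii) and (iv), the integrands $\frac\tau s\rho(s)$ and $\rho(s)$ are log-convex and hence convex. The midpoint rule therefore underestimates their integrals. We use five intervals of equal length and round all values down.
\begin{center}
\begin{tabular}{llccccc}
\toprule
$\tau=0.45$&$s$&$0.505$&$0.615$&$0.725$&$0.835$&$0.945$\\
&$\frac\tau s\rho(s)$&$0.8307$&$0.5979$&$0.4482$&$0.3459$&$0.2728$\\
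\midrule
$\tau=0.39$&$s$&$0.451$&$0.573$&$0.695$&$0.817$&$0.939$\\
&$\rho(s)$&$0.9211$&$0.7918$&$0.6885$&$0.6034$&$0.5318$\\
\bottomrule
\end{tabular}
\end{center}
For $\tau=0.45$, this gives $d_0\ge0.11\cdot2.4955>0.2745>1/3.643$, while $d_1<0.3594$. For $\tau=0.39$, it gives $\bar d_0\ge0.122\cdot3.5366>0.4314$, while $\bar d_1=0.61$. The bounds on the quotients follow.
\end{proof}

\end{document}
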